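\documentstyle[preprint,pre,aps,eqsecnum]{revtex}
\tightenlines

\begin{document}

\draft
\title{AMPLITUDE AND FREQUENCY OF NOISE-INDUCED SIDEBRANCHING IN SOLUTAL DENDRITES}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
The spectral peak of noise-induced sidebranching is calculated, prefactor included, in the limit of small stability parameter at a fixed distance from the tip. The accepted formula turns out to omit an exponentially large, frequency-dependent amplification that takes place in the tip region. For a parabolic dendrite this factor keeps the peak frequency almost constant from 2 to 32 tip radii behind the tip. The intensity of internal noise is obtained at arbitrary concentration, and it contains a contribution from thermal velocity fluctuations of the liquid. Conserved and non-conserved noises are shown to give the same spectral peak up to an explicit factor. For ammonium bromide, removing the dilute approximation lowers the internal noise and so does not account for the large amplitudes observed.
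\end{abstract}

\pacs{PACS numbers: 68.70.+w, 81.10.Aj, 05.40.-a, 81.30.Fb}

\section{Introduction}

The steady motion of a dendrite tip is much better understood than the branches that form behind it \cite{langer80,bm}. These have been attributed either to oscillations of the tip \cite{martin,vs} or to the amplification of noise \cite{pieters}, by the mechanism that Zel'dovich et al. \cite{zeldovich} found in curved flames. Here we deal with the second explanation, and ask what amplitude and frequency it predicts.

Barber et al. \cite{barber} and Langer \cite{langer87} followed wave packets down a parabolic needle with the WKB method. Brener and Temkin \cite{bt} extended the calculation to the ridges of a non-axisymmetric crystal and obtained the amplitude
\begin{equation}
A\simeq\rho\,\overline S\exp\left[\frac23\left(\frac{x^3}{3\sigma^*z}\right)^{1/2}\right].
\label{old}
\end{equation}
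Here $x$ is the half-width at a distance $z$ from the tip, both in units of the tip radius $\rho$, and $\overline S$ measures the noise. The stability parameter is $\sigma^*=2Dd_0/\rho^2V$, with $D$ the diffusivity, $d_0$ the capillary length and $V$ the velocity. Equation (\ref{old}) compares well with experiments on xenon \cite{bisang} and with the simulations of Karma and Rappel \cite{kr}, who noted that its prefactor is known only roughly.

Solutal dendrites have been more troublesome. Dougherty et al. \cite{dkg} found in NH$_4$Br a peak frequency independent of $z$, whereas the theory gives a decreasing one. Gonz\'alez-Cinca et al. \cite{gc} computed $\overline S$ for a dilute solution from Karma's Langevin equations \cite{karma}, and found that Eq. (\ref{old}) falls an order of magnitude short of that experiment. They left open the effect of the high concentration of the solution. They also observed in simulations that external noise produces branches qualitatively like those expected from internal noise. Later, Dougherty \cite{dougherty} could fit data for NH$_4$Cl only after multiplying the exponent in Eq. (\ref{old}) by $1.72$.

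In this paper we replace Eq. (\ref{old}) by the complete leading term for small $\sigma^*$ at fixed $z$. Both the exponent and the frequency change, because the noise is strongly amplified before it leaves the tip region. That a curved tip is exponentially sensitive to noise is known from estimates for viscous fingers and dendrites \cite{bensimon,brener94}; see also the studies of localized deformations and tip fluctuations in Refs. \cite{caroli,pelce}. The local dispersion relation and the complex turning point that we use appear in Xu's theory of free interfacial waves \cite{xu}, although we do not use his tip condition or selection criterion. To our knowledge, the resulting forced spectrum has not been obtained before. Like the derivations of Eq. (\ref{old}), ours is a WKB expansion of the linear response and provides no rigorous error bounds.

Section II gives the intensity of each source of noise. The response of a dendrite of general shape is derived in Section III. In Section IV it is evaluated for the Ivantsov shape and compared with experiments. Section V summarizes the results and their limitations.

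\section{Noise amplitude in concentrated solutions}

We consider isothermal growth at small P\'eclet number, with fast attachment kinetics and no change of volume. Let $C_L$ and $C_S$ be the equilibrium number densities of solute, $\Delta C=C_S-C_L$, $\mu$ the exchange chemical potential, and $\mu_C=\partial\mu/\partial C$ in the liquid. With $\gamma$ the surface energy, we define
\begin{equation}
u=\frac{\mu-\mu_{eq}}{\mu_C\Delta C},\qquad
d_0=\frac{\gamma}{\mu_C(\Delta C)^2},\qquad
\chi=\frac{k_BT}{\mu_C(\Delta C)^2}=\frac{k_BTd_0}{\gamma}.
\end{equation}
The solute currents, divided by $\Delta C$, are ${\bf J}_L=-D\nabla u+{\bf q}$ and ${\bf J}_S=-\beta D\nabla u+{\bf q}$. The mobility ratio $\beta$ equals $1$ in the symmetric model, for which Eq. (\ref{old}) was derived, and $0$ for a salt. Each component of ${\bf q}$ is a white noise, of intensity $2D\chi$ in the liquid and $2\beta D\chi$ in the solid. In the bulk $\nabla\cdot{\bf J}=0$, and on the interface
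\begin{equation}
u=d_0\kappa,\qquad v_n=-{\bf n}\cdot({\bf J}_L-{\bf J}_S),
\label{bc}
\end{equation}
where $\kappa$ is the total curvature and ${\bf n}$ points into the liquid.

The random part $\xi$ of $v_n$ is found by solving these equations with $u=0$ on the interface. Let $f$ be a test function on the interface and $\varphi$ its harmonic extension to both phases. Then $\int\nabla\varphi\cdot\nabla u$ vanishes in each phase, and the divergence theorem gives
\begin{equation}
\int f\xi\,dA=\int\nabla\varphi\cdot{\bf q}\,dV.
\label{recip}
\end{equation}
Hence, for any shape, $\xi$ is white in time with covariance operator $2D\chi(\Lambda_L+\beta\Lambda_S)$. Here $\Lambda_Lf=-\partial_n\varphi|_L$ and $\Lambda_Sf=\partial_n\varphi|_S$. For a short wave of wavenumber $k$ both operators reduce to $k$, and the spectral density of $\xi$ is
\begin{equation}
N_d(k)=2(1+\beta)D\chi k .
\end{equation}
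Dividing by twice the capillary relaxation rate $(1+\beta)Dd_0k^3$ gives the equilibrium spectrum $k_BT/\gamma k^2$, as it should \cite{karma}.

The constant $\chi$ follows from standard solution data. For a salt of $\nu$ ions at molality $m$, the solute potential obeys $d\mu_2=\nu\Gamma k_BT\,d\ln m$, where $\Gamma=1+d\ln\gamma_\pm/d\ln m$ and $\gamma_\pm$ is the mean activity coefficient. The solute volume fraction is $\phi=C/C_S$. The Gibbs-Duhem relation gives $d\mu=d\mu_2/(1-\phi)$, while $m\propto C/(1-\phi)$ gives $d\ln m=dC/[C(1-\phi)]$. Therefore
\begin{equation}
\chi=\frac{C_L}{\nu\Gamma C_S^2}
=\frac{(1-C_L/C_S)^2}{\nu\Gamma}\;\frac{C_L}{(\Delta C)^2}.
\label{chi}
\end{equation}
The last fraction is the dilute value used in Ref. \cite{gc}.

There is a second internal source, absent from Refs. \cite{gc,karma}. The thermal velocity ${\bf v}$ of the liquid advects the mean gradient $v_n/D$, as in the giant fluctuations of freely diffusing mixtures \cite{vailati,donev}. This adds $-(v_n/D)\int\varphi\,{\bf v}\cdot{\bf n}\,dV$ to Eq. (\ref{recip}). On the time scale of the interface ${\bf v}$ is white, with covariance $2k_BT$ times the Stokes Green's function. The added intensity is thus $2k_BT(v_n/D)^2$ times the power that a force density $\varphi{\bf n}$ would dissipate.

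For a short wave $\varphi=fe^{-kY}$, with $Y$ the distance to the interface. The normal flow $fU(Y)$ driven by this force obeys
\begin{equation}
\eta(\partial_Y^2-k^2)^2U=k^2e^{-kY},\qquad U(0)=U'(0)=0,
\end{equation}
where $\eta$ is the viscosity. The decaying solution is $U=Y^2e^{-kY}/8\eta$, and $\int_0^\infty Ue^{-kY}dY=1/(32\eta k^3)$. We obtain
\begin{equation}
N_h(k)=\frac{k_BTv_n^2}{16\eta D^2k^3}=H\left(\frac{k_c}{k}\right)^4N_d(k),
\qquad H=\frac{(1+\beta)\gamma d_0}{32\eta D},
\end{equation}
where $k_c=[v_n/(1+\beta)Dd_0]^{1/2}$ is the local neutral wavenumber of the Mullins-Sekerka instability.

Finally, a non-conserved external source $\psi$, white with intensity $2Q$, adds $\int\varphi\psi\,dV$ to Eq. (\ref{recip}). It contributes $N_e(k)=Q/k$ for each diffusing phase in which it acts.

We shall find that the dendrite picks up noise at one place only, and at the wavenumber $k_0$ that is neutral there. In $d$ dimensions, a noise of total density $N$ therefore enters through the single number
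\begin{equation}
S^2=\frac{N(k_0)}{k_0V\rho^{d+1}} .
\label{S}
\end{equation}
For the two internal sources together,
\begin{equation}
S^2=\frac{2(1+\beta)D\chi}{V\rho^{d+1}}\,(1+H).
\label{Sint}
\end{equation}

\section{Model and asymptotic procedure}

From now on lengths are measured in units of $\rho$, times in units of $\rho/V$, and $u$ in units of $\rho V/D$. The small parameter is
\begin{equation}
\epsilon=\left[(1+\beta)\sigma^*/2\right]^{1/2}.
\end{equation}
The steady shape is taken as given. Its profile is convex and analytic, with arclength $s$ from the tip and angle $\theta(s)$ between the normal and the growth axis. The normal velocity is $v=\cos\theta$, and in the frame of the tip there is a tangential drift ${\bf U}$ of magnitude $\sin\theta$. As in Refs. \cite{langer87,bt}, anisotropy enters only through $\sigma^*$ and the shape, and the needle is assumed to have no growing free mode.

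Let $h$ be a normal displacement. The steady field $u_0$ is $O(\epsilon^2)$ on the interface, so that on the liquid side $\partial_nu_0=v$ and $\partial_n^2u_0=-\kappa v$ to this accuracy. Linearizing Eq. (\ref{bc}) gives
\begin{equation}
\partial_th+{\bf U}\cdot\nabla h=\Lambda_L(vh)-\kappa vh
+\epsilon^2\,\frac{\Lambda_L+\beta\Lambda_S}{1+\beta}\,\nabla^2h+\xi ,
\label{lin}
\end{equation}
where $\nabla$ acts along the surface. For wavenumbers of order $1/\epsilon$ this retains all terms of orders $h/\epsilon$ and $h$.

We begin in two dimensions. On short waves of positive wavenumber $\Lambda_L$ and $\Lambda_S$ both equal $-i\partial_s$, up to a nonlocal remainder smaller than any power of $\epsilon$. Since $\kappa=d\theta/ds$, Eq. (\ref{lin}) becomes
\begin{equation}
\partial_th+i\partial_s\left(wh+\epsilon^2\partial_s^2h\right)=\xi,\qquad w=e^{-i\theta}.
\label{local}
\end{equation}
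We look for free waves $h=h_0(s)\exp[i(\int p\,ds-\omega t)/\epsilon]$ with $\omega>0$. The leading order is
\begin{equation}
F\equiv p^3-wp-i\omega=0 .
\label{disp}
\end{equation}
The next order is $F_ph_0'+(3pp'-w')h_0=0$, where $F_p=3p^2-w$. Using $F_pp'=w'p$, we find for each root $p_j$ the wave
\begin{equation}
h_j(s)=\left(\frac{p_j}{F_p}\right)^{1/2}\exp\left(\frac i\epsilon\int^sp_j\,ds\right).
\label{wkb}
\end{equation}

Let $\omega<\omega_c=2/3^{3/2}\simeq0.385$. By Rouch\'e's theorem exactly one root, $p_1$, lies in $|p|<3^{-1/2}$ for every real $\theta$. At the tip $p_1$ is negative imaginary, and the other two roots have opposite, nonzero real parts. No root is imaginary for $\theta\neq0$. On the flank $s>0$ the roots of positive real part are thus $p_1$ and one other, $p_2$.

A root is real only where
\begin{equation}
p^2=\cos\theta,\qquad p\sin\theta=\omega ,
\label{neutral}
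\end{equation}
that is, where $p^2(1-p^4)=\omega^2$. There is one positive solution on each side of $3^{-1/2}$. The smaller belongs to $p_1$. This is the sidebranching wave, which grows along the flank and finally decays. The larger, $p_0$, belongs to $p_2$ and occurs at a point $s_0$ near the tip, of curvature $\kappa_0$. From $p'=-i\kappa wp/F_p$ we have at that point
\begin{equation}
\frac{d}{ds}{\rm Im}\,p_2=-\frac{\kappa_0p_0(3p_0^4-1)}{|F_p|^2}<0 .
\label{slope}
\end{equation}
Hence $h_2$ grows without bound on both sides of $s_0$, and it must be absent from both far flanks.

The two roots merge at the turning point $s_t$ given by
\begin{equation}
p_t=(\omega/2)^{1/3}e^{-i\pi/6},\qquad w_t=3p_t^2 .
\end{equation}
It is the only turning point with ${\rm Re}\,p>0$. It lies on the real axis at $\theta=\pi/3$ when $\omega=\omega_c$, and below the axis for smaller $\omega$. We take $s_t$ as the lower limit in Eq. (\ref{wkb}).

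Near $s_t$ the problem reduces to Airy's equation. For $\omega$ close to $\omega_c$, the integral $i\int_{s_t}^s(p_1-p_2)ds$ is a positive multiple of $e^{-11\pi i/12}(s-s_t)^{3/2}$. The Stokes line on which $h_1$ dominates therefore leaves $s_t$ at an angle $11\pi/18$ and crosses the real axis. By the Airy connection formula, a solution equal to $Ch_1$ downstream of this line equals $C(h_1\pm ih_2)$ upstream of it. We continue this connection to lower $\omega$. It remains the leading coupling between the two waves as long as it exceeds any coupling at the complex singularities of the shape, a condition that we check for the parabola in Section IV.

Now let $\xi=\delta(s-s')e^{-i\omega t/\epsilon}$. By a local Fourier transform of Eq. (\ref{local}), the wave of type 2 jumps by $i/F_p(s')$ across $s'$. This wave must vanish on both far flanks, so the jump at the source has to cancel the jump at the Stokes line. This is a solvability condition, and it fixes $|Ch_2(s')|=1/|F_p(s')|$. The response on the flank is then $K=Ch_1(s)$, with
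\begin{equation}
|K(s,s')|^2=\frac{|p_1(s)/p_2(s')|}{|F_p(s)F_p(s')|}
\exp\left[-\frac2\epsilon\,{\rm Im}\left(\int_{s'}^{s_t}p_2\,ds+\int_{s_t}^sp_1\,ds\right)\right].
\label{green}
\end{equation}
As a check, take $\omega$ slightly above $\omega_c$. The root that is neutral at $s_0$ then turns into the decaying root along the real axis itself, and no connection formula is needed. Equation (\ref{green}) is the continuation of the response found in that case.

As a function of $s'$, $|K|^2$ is a Gaussian of width $O(\epsilon^{1/2})$ centred at $s_0$, where $K$ oscillates with the real wavenumber $p_0/\epsilon$. By Eq. (\ref{neutral}) this is the local neutral wavenumber, which justifies Eq. (\ref{S}). Writing $\langle h^2\rangle=\int_0^\infty P\,d\omega$, we have
\begin{equation}
P=\frac1{\pi\epsilon}\,\frac{S^2p_0}{\epsilon}\int|K|^2ds' .
\end{equation}
The Gaussian integral follows from Eq. (\ref{slope}), and the spectrum is
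\begin{equation}
P(\omega,s)=\frac{S^2\,W}{[\pi\epsilon^3\kappa_0p_0(3p_0^4-1)]^{1/2}}
\left|\frac{p_1}{3p_1^2-w}\right|e^{2G/\epsilon},
\label{spectrum}
\end{equation}
\begin{equation}
G(\omega,s)=-{\rm Im}\left(\int_{s_0}^{s_t}p_2\,ds+\int_{s_t}^sp_1\,ds\right).
\label{G}
\end{equation}
The factor $W$ equals $1$ in two dimensions.

In three dimensions we follow a ridge lying in a mirror plane, with curvatures $\kappa_1=d\theta/ds$ along it and $\kappa_2$ across it. Let $y$ be the geodesic distance from the ridge. To second order in $y$, the metric is $(1-\kappa_1\kappa_2y^2)ds^2+dy^2$ and the height along the growth axis is $Z=-z(s)-\kappa_2y^2\cos\theta/2$. Also ${\bf U}=-\nabla Z$ and $v=(1-U^2)^{1/2}$.

A wave vector ${\bf k}/\epsilon$, with ${\bf k}=(p,q)$, has the complex growth rate $(|{\bf k}|v-|{\bf k}|^3-i{\bf U}\cdot{\bf k})/\epsilon$. On the ridge this reproduces Eq. (\ref{disp}). Its terms quadratic in $y$ and $q$ are $-(aq^2+by^2+2icyq)/2\epsilon$, where
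\begin{equation}
a=\frac{3p^2-\cos\theta}{p},\quad
b=p\left(\kappa_1\kappa_2F_p+iw\kappa_2'+\kappa_2^2\cos\theta\right),\quad
c=\kappa_2\cos\theta .
\end{equation}
For the terms of order one we use the expansion $\Lambda_{L,S}=(-\nabla^2)^{1/2}\pm\kappa_2/2+O(\epsilon)$, valid for waves directed along the ridge \cite{taylor}. The two-dimensional wave is then multiplied by an envelope $\Phi$ that obeys
\begin{equation}
\partial_\tau\Phi=\frac{\epsilon a}2\partial_y^2\Phi-c\left(y\partial_y+\frac12\right)\Phi
-\frac{by^2}{2\epsilon}\Phi-\frac{1-\beta}{1+\beta}\,\frac{\kappa_2p^2}2\,\Phi .
\label{envelope}
\end{equation}
The term $-c/2$ is the sum of $c/2$ from $\Lambda_L$ and $-c$ from $-\kappa v$. The complex travel time is defined by $d\tau=i\,ds/F_p=-dp/(\kappa_1wp)$, so Eq. (\ref{envelope}) is regular at the turning point.

Let $M$ be the transfer matrix, from $p_0$ to $p_1(s)$, of the system
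\begin{equation}
dy/d\tau=cy+a\varpi,\qquad d\varpi/d\tau=by-c\varpi .
\label{jacobi}
\end{equation}
The solution of Eq. (\ref{envelope}) that starts as $\delta(y-y')$ is the Gaussian
\begin{equation}
\Phi=\frac{e^{-E/2}}{(2\pi\epsilon M_{12})^{1/2}}
\exp\left(-\frac{M_{11}y'^2-2yy'+M_{22}y^2}{2\epsilon M_{12}}\right),\qquad
E=\frac{1-\beta}{1+\beta}\int\kappa_2p^2d\tau .
\end{equation}
Setting $y=0$ and integrating $|\Phi|^2$ over the source position $y'$ gives
\begin{equation}
W=\frac{e^{-{\rm Re}\,E}}{2\left[\pi\epsilon\,{\rm Re}(M_{11}M_{12}^*)\right]^{1/2}},
\label{W}
\end{equation}
provided that ${\rm Re}(M_{11}M_{12}^*)>0$. This counts the waves that run along the ridge, as in Ref. \cite{bt}. Waves arriving obliquely are driven by independent components of the noise and could only add to $P$.

As in the experiments, we define the amplitude as the square root of the area under the spectral peak. A last Gaussian integration, about the frequency $\omega_m$ that maximizes $G$, gives our main result,
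\begin{equation}
A^2=\frac{\rho^2S^2\,W}{\epsilon\left[\kappa_0p_0(3p_0^4-1)\,|\partial_\omega^2G|\right]^{1/2}}
\left|\frac{p_1}{3p_1^2-w}\right|e^{2G/\epsilon},
\label{main}
\end{equation}
evaluated at $\omega=\omega_m$. It has the form $A=c_d\,\rho S\epsilon^{-d/4}e^{G/\epsilon}$, with $c_d$ independent of $\epsilon$. The amplitude of the half-width is $A/\sin\theta$.

\section{Sidebranching amplitude and frequency}

We split the exponent as $G=G_0(\omega)+g(\omega,s)$, where $G_0$ is its value at the tip and $g=-{\rm Im}\int_0^sp_1ds$. Putting $p_1=-i\omega e^{i\theta}X$ in Eq. (\ref{disp}) gives $X=1-\omega^2e^{3i\theta}X^3$. Lagrange inversion then yields
\begin{equation}
g=\sum_{n=0}^\infty\frac{(-1)^n(3n)!}{n!\,(2n+1)!}\,\omega^{2n+1}\int_0^s\cos[(3n+1)\theta]\,ds ,
\label{series}
\end{equation}
which converges for $\omega<\omega_c$. Far from the tip the first two terms are approximately $\omega x-\omega^3z$. Their maximum, at $\omega=(x/3z)^{1/2}$, is $\frac23(x^3/3z)^{1/2}$. Thus the exponent of Eq. (\ref{old}) is recovered by truncating $g$, setting $\beta=1$ and dropping $G_0$.

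We now compute $G_0$ for the profile $z=x^2/2$, for which $x=\tan\theta$ and $\kappa_1=\cos^3\theta$. In this case
\begin{equation}
ip\,ds=-\frac{8pw^2\,dw}{(1+w^2)^3},\qquad w=p^2-\frac{i\omega}p ,
\label{form}
\end{equation}
is a rational differential in $p$. The gain $G_0$ is the real part of its integral from $p_0$, through $p_t$, to the negative imaginary axis.

We deform the path so that it runs from $p_0$ to infinity and returns along the negative imaginary axis. On that axis $w$ is real and the differential is purely imaginary, so the return contributes nothing to $G_0$. The deformation crosses the only pole in the fourth quadrant, at $w=-i$ and $p=e^{-i\pi/4}\zeta$, where
\begin{equation}
\zeta-\zeta^3=e^{i\pi/4}\omega,\qquad \zeta\to1\ \ {\rm as}\ \ \omega\to0 .
\end{equation}
The singular part of $8w^2/(1+w^2)^3$ at this pole is $i(w+i)^{-3}-\frac12(w+i)^{-2}+\frac i2(w+i)^{-1}$. Hence $2\pi i$ times the residue is $\pi(p+ip_w+p_{ww})$, with $p_w=p/F_p$ and $p_{ww}=-2wp/F_p^3$. Writing $B=3\zeta^2-1$, we find
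\begin{equation}
G_0=R(\omega)-I(\omega),\qquad
R=\pi\,{\rm Re}\left[e^{-i\pi/4}\zeta\left(1-\frac1B+\frac2{B^3}\right)\right],
\label{G0}
\end{equation}
\begin{equation}
I=8\,{\rm Re}\int_{w(s_0)}^\infty\frac{p_2w^2dw}{(1+w^2)^3}=1.0505-0.134\,\omega^2+O(\omega^4).
\end{equation}
The expansion uses $p_2=w^{1/2}+i\omega/2w+3\omega^2/8w^{5/2}+\cdots$. The range $w>1$ contributes $0.116\,\omega^2$, and the arc from $w(s_0)$ to $1$ contributes $-\omega^2/4$. Some values are
\[
\begin{array}{c|ccc}
\omega&\zeta&R&G_0\\ \hline
0&1&1.666&0.616\\
0.20&0.9337-0.0880i&1.672&0.627\\
0.22&0.9283-0.0988i&1.624&0.580\\
0.24&0.9232-0.1098i&1.554&0.511\\
0.30&0.9109-0.1445i&1.215&0.18
\end{array}
\]
The limit $G_0(0)=\int_0^1(1-t)^{3/4}(1+t)^{1/4}dt$ is the action that appears in steady solvability theory \cite{bhl}.

It remains to check that the turning point dominates the singularities of the shape. These lie at $x=\pm i$. They are also where the anisotropy, the capillary correction to the shape and the nonlocal remainder of $\Lambda$ can couple the two waves. Along the segment joining them $p_1ds$ is real, so $h_1$ has the same exponential order there as at the tip. A wave $h_2$ created at $x=-i$, where $w=0$, reaches $s_0$ reduced by $e^{-G_s/\epsilon}$, with
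\begin{equation}
G_s=8\,{\rm Re}\int_0^\infty\frac{p_2w^2dw}{(1+w^2)^3}-I(\omega).
\end{equation}
For $w>0$ the roots of Eq. (\ref{disp}) have the form $-ir$ and $\pm(w+3r^2/4)^{1/2}+ir/2$, with $r$ real. Hence ${\rm Re}\,p_2>w^{1/2}$ and
\begin{equation}
G_s-G_0>R(0)-R(\omega).
\end{equation}
The right side is positive for $0.203<\omega<\omega_c$. In this band the competing coupling is exponentially weaker than the one we kept. We make no claim for the spectrum at lower frequencies.

The integrals in Eq. (\ref{series}) are elementary. For example,
\begin{eqnarray}
\int_0^s\cos4\theta\,ds&=&s-8\,{\rm arcsinh}\,x+8\sin\theta,\nonumber\\
\int_0^s\cos7\theta\,ds&=&24\theta-12\sin2\theta+2\sin4\theta-7x .
\end{eqnarray}
Maximizing $G_0+g$ gives the values below. The last two columns are the frequency and exponent that correspond to Eq. (\ref{old}).
\[
\begin{array}{c|cccc|cc}
z&\omega_m&G&|\partial_\omega^2G|&c_2&(x/3z)^{1/2}&\frac23(x^3/3z)^{1/2}\\ \hline
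2&0.208&1.04&48&0.17&0.58&0.77\\
4.5&0.226&1.25&54&0.17&0.47&0.94\\
8&0.235&1.46&61&0.16&0.41&1.09\\
18&0.239&1.81&81&0.15&0.33&1.33\\
32&0.234&2.10&103&0.14&0.29&1.54
\end{array}
\]
All the peaks lie in the band just established.

For the paraboloid, $\kappa_2=\cos\theta$ and Eq. (\ref{jacobi}) has the solution $(y,\varpi)=(x,-ip\cos\theta)$. Reduction of order gives $M_{12}=x\,x(s_0)J$, with $J=\int a\,d\tau/x^2$. Since $\varpi$ is imaginary at $s_0$, it follows that ${\rm Re}(M_{11}M_{12}^*)=x^2{\rm Re}\,J$. Differentiation shows that
\begin{equation}
\frac{a\,d\tau}{x^2}=d\left[\frac{2w}{p(1-w^2)}\right]-\frac{6\,dp}{1+w^2},
\end{equation}
and so
\begin{equation}
{\rm Re}\,J=\frac{{\rm Im}(1/p_1)}{\sin\theta}+6\,{\rm Re}\int_{p_1}^{p_0}\frac{dp}{1+w^2},\qquad
E=\frac{1-\beta}{1+\beta}\int_{p_1}^{p_0}\frac{4wp\,dp}{(1+w^2)^2}.
\end{equation}
For $\beta=0$ and $z=4.5$ we find ${\rm Re}\,J\simeq5.3$, ${\rm Re}\,E\simeq1.1$ and $c_3\simeq0.019$. At $z=8$ the values are $4.9$, $1.2$ and $0.016$.

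Three consequences follow. First, even in the symmetric model, Eq. (\ref{old}) is too small by a factor that diverges exponentially as $\sigma^*\to0$. At experimental values of $\sigma^*$ the small prefactor $c_d$ offsets much of this factor, which may be why the omission has gone unnoticed.

Second, the steep fall of $G_0$ above $\omega\simeq0.2$ pins the peak. Its angular frequency is
\begin{equation}
\frac{\omega_mV}{\epsilon\rho}\simeq0.23\left[\frac{V^3}{(1+\beta)Dd_0}\right]^{1/2}
\label{freq}
\end{equation}
to within $10\%$ for $2\le z\le32$, a range over which the earlier prediction falls by half. This accounts for the constant frequency reported in Ref. \cite{dkg}.

Third, the exponent, the frequency and the width of the peak are the same for every noise whose spectral density is smooth and nonzero near $k_0$. For $\beta=0$, the non-conserved noise of Section II gives
\begin{equation}
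\frac{A_{ext}}{A_{int}}=\frac{\epsilon\rho}{p_0}\left[\frac{Q}{2D\chi(1+H)}\right]^{1/2}.
\label{ratio}
\end{equation}
This ratio depends on $z$ only through $p_0(\omega_m)$, which stays between $0.985$ and $0.989$ over the table. The resemblance seen in Ref. \cite{gc} is thus, at leading order, a proportionality good to half a percent. The statement does not cover spatially uniform forcing, which has no weight at $k_0$.

For NH$_4$Br we use the inputs of Ref. \cite{gc}: $\rho=4.0\,\mu$m, $V=1.44\,\mu$m/s, $\sigma^*=0.081$, $D=2.6\times10^{-9}$ m$^2$/s, $C_L=0.99\times10^4$ mol/m$^3$ and $C_S=2.48\times10^4$ mol/m$^3$. With $\beta=0$ they give $\epsilon=0.20$ and $d_0=0.36$ nm. The dilute formula gives $S=3.2\times10^{-5}$ with these inputs (the value quoted in Ref. \cite{gc} is $6\times10^{-5}$). Equation (\ref{chi}) with $\nu=2$ multiplies $\chi$ by $0.18/\Gamma$. Assuming $\Gamma=1$, $T=329$ K and $\eta=0.7$ mPa\,s, we obtain $H\simeq0.75$ and $S\simeq1.8\times10^{-5}$. Velocity fluctuations are therefore comparable in importance to diffusive ones.

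For a paraboloid, Eq. (\ref{main}) now gives $A\simeq0.002\,\mu$m at $18\,\mu$m from the tip and $0.005\,\mu$m at $32\,\mu$m. The measured values, read from Fig. 1 of Ref. \cite{gc}, are about $0.05$ and $0.3\,\mu$m. As a rough allowance for a wider ridge, putting $x=(5z/3)^{3/5}$ in the term $\omega x$ raises the predictions by factors of only $1.5$ and $2.4$. Closing the gap through non-ideality would require $\Gamma$ of order $10^{-3}$, that is, a solution almost at its spinodal. This supports the conclusion of Ref. \cite{gc} and removes its reliance on the dilute limit.

For NH$_4$Cl the fitted range was roughly $20<z<40$ \cite{dougherty}. On a parabola with $\beta=0$, the table shows that $G/\epsilon$ increases between $z=18$ and $32$ twice as much as the exponent of Eq. (\ref{old}). The correction has the sign and approximate size of the empirical factor $1.72$. With $\sigma^*=0.10$, Eq. (\ref{freq}) gives a spacing of $6\rho$, against the $5\rho$ observed. A closer test would need Eqs. (\ref{G}) and (\ref{W}) for the actual ridge.

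\section{Concluding remarks}

We have obtained the leading term of the sidebranching amplitude for small $\sigma^*$, with no undetermined constant. It applies at any concentration and mobility ratio, and to both internal and external noise. It differs from the accepted expression by a tip gain that raises the exponent and fixes the frequency.

The accuracy at experimental parameters is limited. The WKB corrections are of relative order $\epsilon$. A stiffness anisotropy $\alpha$ adds corrections of order $\alpha/\epsilon$, which vanish only slowly under the selection law $\sigma^*\propto\alpha^{7/4}$ \cite{bm}. At $\epsilon\simeq0.2$ the sidebranch wavenumber is only of order $1/\rho$, and the coupling at $x=\pm i$ is not strongly suppressed. The comparisons with ammonium salts are therefore indicative only.

The stability of the needle has been assumed, as in earlier theories of noise amplification. Below $\omega\simeq0.2$ the two couplings discussed in Section IV can compete, and we have not excluded that they sustain free oscillations at very small $\sigma^*$, a possibility raised on other grounds in Ref. \cite{vs}. In that event Eq. (\ref{main}) would describe only the forced part of the signal.

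Equations (\ref{main}), (\ref{freq}) and (\ref{ratio}) could be tested directly by simulations with calibrated noise at low undercooling and weak anisotropy.

\begin{references}
\bibitem{langer80} J. S. Langer, Rev. Mod. Phys. {\bf 52}, 1 (1980).
\bibitem{bm} E. A. Brener and V. I. Mel'nikov, Adv. Phys. {\bf 40}, 53 (1991).
\bibitem{martin} O. Martin and N. Goldenfeld, Phys. Rev. A {\bf 35}, 1382 (1987).
\bibitem{vs} W. van Saarloos, B. Caroli, and C. Caroli, J. Phys. I France {\bf 3}, 741 (1993).
\bibitem{pieters} R. Pieters and J. S. Langer, Phys. Rev. Lett. {\bf 56}, 1948 (1986).
\bibitem{zeldovich} Ya. B. Zel'dovich, A. G. Istratov, N. I. Kidin, and V. B. Librovich, Combust. Sci. Technol. {\bf 24}, 1 (1980).
\bibitem{barber} M. N. Barber, A. Barbieri, and J. S. Langer, Phys. Rev. A {\bf 36}, 3340 (1987).
\bibitem{langer87} J. S. Langer, Phys. Rev. A {\bf 36}, 3350 (1987).
\bibitem{bt} E. Brener and D. Temkin, Phys. Rev. E {\bf 51}, 351 (1995).
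\bibitem{bisang} U. Bisang and J. H. Bilgram, Phys. Rev. E {\bf 54}, 5309 (1996).
\bibitem{kr} A. Karma and W.-J. Rappel, Phys. Rev. E {\bf 60}, 3614 (1999).
\bibitem{dkg} A. Dougherty, P. D. Kaplan, and J. P. Gollub, Phys. Rev. Lett. {\bf 58}, 1652 (1987).
\bibitem{gc} R. Gonz\'alez-Cinca, L. Ram\'{\i}rez-Piscina, J. Casademunt, and A. Hern\'andez-Machado, Phys. Rev. E {\bf 63}, 051602 (2001).
\bibitem{karma} A. Karma, Phys. Rev. E {\bf 48}, 3441 (1993).
\bibitem{dougherty} A. J. Dougherty, {\it The initial growth of sidebranches in ammonium chloride dendrites}, arXiv:1207.7334.
\bibitem{bensimon} D. Bensimon, L. P. Kadanoff, S. Liang, B. I. Shraiman, and C. Tang, Rev. Mod. Phys. {\bf 58}, 977 (1986).
\bibitem{brener94} E. Brener, T. Ihle, H. M\"uller-Krumbhaar, Y. Saito, and K. Shiraishi, Physica A {\bf 204}, 96 (1994).
\bibitem{caroli} B. Caroli, C. Caroli, and B. Roulet, J. Phys. (Paris) {\bf 48}, 1423 (1987).
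\bibitem{pelce} P. Pelc\'e, Europhys. Lett. {\bf 75}, 220 (2006).
\bibitem{xu} J.-J. Xu, Phys. Rev. A {\bf 43}, 930 (1991).
\bibitem{vailati} A. Vailati and M. Giglio, Nature {\bf 390}, 262 (1997).
\bibitem{donev} A. Donev, T. G. Fai, and E. Vanden-Eijnden, J. Stat. Mech. P04004 (2014).
\bibitem{taylor} M. E. Taylor, {\it Partial Differential Equations II} (Springer, New York, 1996), Chap. 12, Appendix C.
\bibitem{bhl} A. Barbieri, D. C. Hong, and J. S. Langer, Phys. Rev. A {\bf 35}, 1802 (1987).
\end{references}

\end{document}
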